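\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mat}{Mat}

\title{A short algebraic proof of the universal cumulant lifting
for coefficientwise Hankel-total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu recently proved that multiplication by
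$\exp(\sum_\ell y_\ell K_\ell(t))$ turns the exponential generating function
of every Stieltjes moment sequence into that of a coefficientwise
Hankel-totally positive sequence exactly when the shifted coefficients of
each $K_\ell$ are Stieltjes moments. His proof uses Poisson random measures,
the Fock isometry, the Mecke formula and a truncation argument. We give a
short proof of the full theorem by finite linear algebra. A single
unitriangular congruence takes all shifted Hankel matrices of a given size to
matrix polynomials with positive semidefinite coefficients. Every Hankel minor
is then a sum of monomials times squares of real determinants. The same
factorization proves Zhu's Hamburger lifting theorem, including its degree
formula, and recovers his solution of Sokal's conjecture on functional
digraphs.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Totally positive matrices arise throughout analysis, algebra and
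combinatorics; see the books of Karlin~\cite{Karlin} and Pinkus~\cite{Pinkus}
and the memoir of Brenti~\cite{Brenti}. A real Hankel matrix is totally
positive precisely when its entries are Stieltjes moments. If the entries are
polynomials, one may ask for every minor to have nonnegative coefficients,
and a moment representation no longer settles the question.

The established approaches to this stronger property include branched
continued fractions~\cite{PSZ} and production matrices~\cite{Zhu2024}.
Zhu~\cite{Zhu2026} has now introduced a probabilistic approach, which gives an
exact criterion for exponential families and has many applications. The
purpose of this paper is to prove his criterion by elementary algebra.

\subsection{Functional digraphs and Sokal's conjecture}

The criterion was motivated by an enumeration problem. Let
$T(t)=\sum_{n\ge1}n^{n-1}t^n/n!$ be the rooted-tree series, and define
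\[
 (1-T(t))^{-y}=\sum_{n\ge0}\psi_n(y)\frac{t^n}{n!}.
\]
The polynomial $\psi_n(y)$ counts the maps from an $n$-set to itself, with
weight $y$ for each weak component of the associated digraph.

\begin{conjecture}[{Sokal~\cite[Conjecture~6.9(b)]{Sokal}}]\label{conj:sokal}
Every minor of $[\psi_{i+j}(y)]_{i,j\ge0}$ has nonnegative coefficients.
\end{conjecture}

With an extra weight $q$ on cyclic vertices, the connected digraphs are
counted by $-\log(1-qT(t))=\sum_{n\ge1}c_n(q)t^n/n!$. The following numerical
result was known before the conjecture was settled.

\begin{theorem}[{Zhu~\cite[Proposition~6.18]{Zhu2024}}]\label{thm:connected}
If $q\ge0$, then $(c_{n+1}(q))_{n\ge0}$ is a Stieltjes moment sequence.
\end{theorem}

Zhu proved Conjecture~\ref{conj:sokal} in a form that allows the components to
be colored.

\begin{theorem}[{Colored functional digraphs \cite[Theorem~1.5]{Zhu2026}}]
\label{thm:digraph}
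Given real numbers $q_1,\ldots,q_m\ge0$, write
\[
 \prod_{\ell=1}^m(1-q_\ell T(t))^{-y_\ell}
 =\sum_{n\ge0}\Psi_n(\bq;\by)\frac{t^n}{n!}.
\]
Then $(\Psi_n(\bq;\by))_{n\ge0}$ is coefficientwise Hankel-totally positive in
$\by=(y_1,\ldots,y_m)$.
\end{theorem}

The passage from Theorem~\ref{thm:connected} to Theorem~\ref{thm:digraph} is
an instance of the general criterion, which we state next.

\subsection{The universal lifting criterion}

Let $\kappa_{\ell,n}$, for $1\le\ell\le m$ and $n\ge1$, be real numbers, called
the \emph{cumulants}. Let $\ba=(a_n)_{n\ge0}$ be a real \emph{initial
sequence}. Form the formal power series
\[
 K_\ell(t)=\sum_{n\ge1}\kappa_{\ell,n}\frac{t^n}{n!},\qquad
 K(t)=\sum_{\ell=1}^m y_\ell K_\ell(t),\qquad
 A(t)=\sum_{n\ge0}a_n\frac{t^n}{n!},
\]
and define polynomials $M_n,F_n\in\R[\by]$ by
\begin{equation}\label{eq:MF}
 e^{K(t)}=\sum_{n\ge0}M_n(\by)\frac{t^n}{n!},\qquad
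 \Phi(t):=A(t)e^{K(t)}=\sum_{n\ge0}F_n(\by)\frac{t^n}{n!}.
\end{equation}
The main theorem of \cite{Zhu2026} is the following equivalence.

\begin{theorem}[{Stieltjes lifting \cite[Theorem~1.7]{Zhu2026}}]
\label{thm:lifting}
Each of the five conditions below implies the others.
\begin{enumerate}
\item $(\kappa_{\ell,n+1})_{n\ge0}$ is a Stieltjes moment sequence for every
$\ell$.
\item $(M_n(\by))_{n\ge0}$ is coefficientwise Hankel-totally positive in $\by$.
\item $(M_n(\by))_{n\ge0}$ is a Stieltjes moment sequence at each point
$\by\in[0,\infty)^m$.
\item Whenever $\ba$ is a Stieltjes moment sequence, $(F_n(\by))_{n\ge0}$ is
coefficientwise Hankel-totally positive in $\by$.
\item Whenever $\ba$ is a Stieltjes moment sequence, so is
$(F_n(\by))_{n\ge0}$ at each point $\by\in[0,\infty)^m$.
\end{enumerate}
\end{theorem}

The difficulty lies in (i)$\Rightarrow$(iv). The only earlier proof known to
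us is Zhu's \cite[Sections~2.2--2.5]{Zhu2026}. It converts the cumulants into
L\'evy measures and, for compactly supported jumps, builds a compound-Poisson
model. It expands a squared Vandermonde determinant by the Fock isometry of
Last and Penrose~\cite{LP}, and handles additional monomial factors by a
partitioned Mecke formula. Integrability estimates and a limit over truncated
jump measures finish the argument.

We replace all of these steps by the identity
\begin{equation}\label{eq:idea}
 e^{K(s+t)}=e^{K(s)}\,e^{K(t)}\,e^{K(s+t)-K(s)-K(t)}.
\end{equation}
On coefficient matrices, the first two factors on the right act as a
congruence of determinant one. The third factor has positive semidefinite
coefficients in $\by$. No random variable, estimate or limit enters the proof
of (i)$\Rightarrow$(iv), and the hypotheses are used only to know that certain
finite Hankel matrices are positive semidefinite.

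The individual ingredients are not new. Exponentiating the kernel
$K(s+t)-K(s)-K(t)$ is the device behind Schoenberg's
theorem~\cite{Schoenberg}; see \cite[Chapter~3]{BCR}. Mixed discriminants and
their nonnegativity on positive semidefinite matrices go back to
Aleksandrov~\cite{Aleksandrov}; see also Bapat~\cite{Bapat}. From
\cite{Zhu2026} we keep the opening reduction by Andr\'eief's
identity~\cite{Andreief} and Schur polynomials, in an algebraic form, as well
as the easy converse implications. Grussler and Damm~\cite{GD} use Schur
polynomials for a related reduction of Hankel minors. Our contribution is to
apply \eqref{eq:idea} to all shifted Hankel matrices at once, with a common
congruence that mixed discriminants cannot detect.

\subsection{The Hamburger extension}

On the real line the cumulants are shifted twice, and the conclusion concerns
the leading determinants
\[
 h_r(\by)=\det[F_{i+j}(\by)]_{i,j=0}^{r-1}\qquad(r\ge1).
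\]

\begin{theorem}[{Hamburger lifting \cite[Theorem~1.8]{Zhu2026}}]
\label{thm:hamburger}
Each of the four conditions below implies the others.
\begin{enumerate}
\item $(\kappa_{\ell,n+2})_{n\ge0}$ is a Hamburger moment sequence for every
$\ell$.
\item Whenever $\ba$ is a Hamburger moment sequence, all $h_r(\by)$ have
nonnegative coefficients.
\item Whenever $\ba$ is a Hamburger moment sequence, so is
$(F_n(\by))_{n\ge0}$ at each point $\by\in[0,\infty)^m$.
\item $(M_n(\by))_{n\ge0}$ is a Hamburger moment sequence at each point
$\by\in[0,\infty)^m$.
\end{enumerate}
Moreover, $h_r$ does not depend on $\kappa_{1,1},\ldots,\kappa_{m,1}$, has
total degree at most $d=\binom r2$, and has homogeneous part of degree $d$
equal to
\begin{equation}\label{eq:top}
 a_0^r\Bigl(\prod_{i=0}^{r-1}i!\Bigr)v^d,\qquad
 v=\sum_{\ell=1}^m\kappa_{\ell,2}\,y_\ell.
\end{equation}
\end{theorem}

In \cite{Zhu2026} this theorem needs a further approximation, in which small
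symmetric jumps stand in for a Gaussian component. Here it comes from the
unshifted case of the same factorization.

\subsection{Notation and concepts}

A \emph{Hamburger moment sequence} has the form $a_n=\int x^n\,d\mu(x)$, where
$\mu$ is a nonnegative measure on $\R$, possibly zero, with finite absolute
moments. It is a \emph{Stieltjes moment sequence} if $\mu$ can be chosen on
$[0,\infty)$. A sequence $(F_n)$ in $\R[\by]$ is \emph{coefficientwise
Hankel-totally positive} if every minor of $[F_{i+j}]_{i,j\ge0}$ lies in
$\R_{\ge0}[\by]$, the set of polynomials with nonnegative coefficients.

We abbreviate ``real symmetric positive semidefinite'' to \emph{PSD}. An
infinite matrix is PSD if all its finite leading blocks are. Matrices of size
$r$ are indexed by $\{0,\ldots,r-1\}$, and $S_r$ is the group of permutations
of this set. Monomials are written $\by^\alpha$ and $\bx^\beta$. All power
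series are formal, and $f^{(k)}$ is the $k$-th derivative of $f(t)$ in $t$.

\subsection{Organization of the paper}

Section~\ref{sec:lifting} contains the complete proof of
Theorem~\ref{thm:lifting}. Theorem~\ref{thm:hamburger} is proved in
Section~\ref{sec:hamburger}. Section~\ref{sec:digraph} deduces
Theorem~\ref{thm:digraph} and works through one minor, and
Section~\ref{sec:remarks} comments on the scope of the method.

\section{Proof of the Stieltjes lifting theorem}\label{sec:lifting}

Fix $r\ge1$, and consider the shifted Hankel matrices
\[
 \sH_b=[F_{i+j+b}]_{i,j=0}^{r-1}\qquad(b\ge0).
\]
We express each Hankel minor of order $r$ through these matrices, and then
factor all of them simultaneously.

\subsection{Common tools}

Apart from basic linear algebra, we quote two textbook results. The first is
in \cite[Chapter~3]{Schmudgen}, and the second is in
\cite[Sections~7.10 and~7.15]{Stanley}.

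\begin{lemma}[Moment criteria]\label{lem:moments}
A real sequence $(a_n)$ is a Hamburger moment sequence if and only if
$[a_{i+j}]_{i,j\ge0}$ is PSD. It is a Stieltjes moment sequence if and only if
$[a_{i+j}]_{i,j\ge0}$ and $[a_{i+j+1}]_{i,j\ge0}$ are PSD.
\end{lemma}

In the Stieltjes case $[a_{i+j+b}]_{i,j\ge0}$ is PSD for every $b\ge0$, being
a principal submatrix of one of these two matrices.

\begin{lemma}[Schur polynomials]\label{lem:schur}
For a list of integers $I=(0\le i_0<\cdots<i_{r-1})$, put
$V_I=\det[x_k^{i_p}]_{p,k=0}^{r-1}$, and let $\Delta=V_{(0,1,\ldots,r-1)}$.
Then $V_I=\Delta s_I$, where $s_I$ is a polynomial in $x_0,\ldots,x_{r-1}$
with nonnegative integer coefficients.
\end{lemma}

We normalize the \emph{mixed discriminant} of $r$ matrices of size $r$ as
\[
 \sD(X_0,\ldots,X_{r-1})=\sum_{\sigma,\tau\in S_r}
   \sgn(\sigma)\sgn(\tau)\prod_{k=0}^{r-1}(X_k)_{\sigma(k),\tau(k)}.
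\]
It is linear in each argument. For a matrix $X$ and column vectors $u_k$, the
Leibniz formula for determinants gives
\begin{align}
 \sD(X,\ldots,X)&=r!\det X,\label{eq:diagonal}\\
 \sD(u_0u_0^\T,\ldots,u_{r-1}u_{r-1}^\T)&=\det(u_0,\ldots,u_{r-1})^2.
 \label{eq:rank-one}
\end{align}

\begin{lemma}[Reduction to shifted Hankel matrices]\label{lem:reduction}
Let $I,J$ be lists as in Lemma~\ref{lem:schur}, and write
$s_Is_J=\sum_\beta c_\beta\bx^\beta$, so that $c_\beta\ge0$. Then
\[
 r!\det[F_{i_p+j_q}]_{p,q=0}^{r-1}
 =\sum_\beta c_\beta\,\sD(\sH_{\beta_0},\ldots,\sH_{\beta_{r-1}}).
\]
\end{lemma}

\begin{proof}
Define a linear map $\langle\,\cdot\,\rangle:\R[\bx]\to\R[\by]$ by
$\langle\bx^\beta\rangle=\prod_kF_{\beta_k}$. Expanding $V_I$ and $V_J$ over
permutations gives
\[
 \langle\bx^\beta V_IV_J\rangle=\sum_{\sigma,\tau\in S_r}\sgn(\sigma)\sgn(\tau)
   \prod_{k=0}^{r-1}F_{i_{\sigma(k)}+j_{\tau(k)}+\beta_k}.
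\]
For $\beta=0$, this is $r!\det[F_{i_p+j_q}]$ by \eqref{eq:diagonal}. For
$I=J=(0,\ldots,r-1)$, it says that
$\langle\bx^\beta\Delta^2\rangle=\sD(\sH_{\beta_0},\ldots,\sH_{\beta_{r-1}})$.
Now apply $\langle\,\cdot\,\rangle$ to
$V_IV_J=\sum_\beta c_\beta\bx^\beta\Delta^2$.
\end{proof}

\subsection{A simultaneous factorization}

For a series $R(s,t)=\sum_{i,j\ge0}R_{ij}s^it^j/(i!\,j!)$ over $\R[\by]$, let
$\Mat R=[R_{ij}]_{i,j=0}^{r-1}$. This matrix records exactly the class of $R$
modulo the ideal $(s^r,t^r)$. Note that
\[
 \Mat f(s+t)=[f^{(i+j)}(0)],\qquad
 \Mat\bigl(g(s)g(t)\bigr)=uu^\T\quad\text{with }u_i=g^{(i)}(0).
\]
Call $R$ \emph{positive} if it is congruent modulo $(s^r,t^r)$ to a finite sum
of terms $\by^\alpha g(s)g(t)$, where each $g$ is a polynomial with
\emph{real} coefficients. Equivalently, $\Mat R$ is a finite sum of matrices
$\by^\alpha uu^\T$ with $u\in\R^r$. The next lemma is a version of Schur's
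product theorem~\cite{Schur}.

\begin{lemma}[Closure rules]\label{lem:closure}
\leavevmode
\begin{enumerate}
\item A series $R$ with real coefficients is positive if $\Mat R$ is PSD.
\item Elements of $\R_{\ge0}[\by]$ are positive, as are sums and products of
positive series.
\item If $R$ is positive and divisible by $st$, then $e^R$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
A PSD matrix is a sum of matrices $uu^\T$, which gives (i). For (ii), take $g$
constant, and observe that $g(s)g(t)\cdot h(s)h(t)=(gh)(s)(gh)(t)$. In (iii)
we have $e^R\equiv\sum_{k<r}R^k/k!$, so (ii) applies.
\end{proof}

Now put
\begin{equation}\label{eq:Gamma}
 \Gamma_\ell(s,t)=K_\ell(s+t)-K_\ell(s)-K_\ell(t)
 =\sum_{i,j\ge1}\kappa_{\ell,i+j}\frac{s^it^j}{i!\,j!},
 \qquad \Gamma=\sum_{\ell=1}^m y_\ell\Gamma_\ell.
\end{equation}
Define $A_0=A$ and $A_{b+1}=A_b'+K'A_b$, so that $\Phi^{(b)}=A_be^K$. Finally,
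let $L$ be the lower triangular matrix of size $r$ with entries
$L_{ij}=\binom ijM_{i-j}(\by)$ for $i\ge j$. Since $M_0=1$, we have
$\det L=1$.

\begin{lemma}[Simultaneous factorization]\label{lem:factor}
For every $b\ge0$,
\[
 \sH_b=L\,(\Mat Q_b)\,L^\T,\qquad\text{where}\quad
 Q_b=A_b(s+t)\,e^{\Gamma(s,t)}.
\]
If $Q_{\beta_0},\ldots,Q_{\beta_{r-1}}$ are positive, then
$\sD(\sH_{\beta_0},\ldots,\sH_{\beta_{r-1}})\in\R_{\ge0}[\by]$.
\end{lemma}

\begin{proof}
We have $\sH_b=\Mat\Phi^{(b)}(s+t)$, and \eqref{eq:idea} gives
$\Phi^{(b)}(s+t)=e^{K(s)}e^{K(t)}Q_b$. By the product rule for exponential
generating functions, multiplying a series by $e^{K(s)}$ multiplies its matrix
by $L$ on the left. Likewise $e^{K(t)}$ acts as $L^\T$ on the right. This
proves the factorization.

If $Q_b$ is positive, then $\sH_b$ is therefore a finite sum of matrices
$\by^\alpha(Lu)(Lu)^\T$ with $u\in\R^r$. By multilinearity and
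\eqref{eq:rank-one}, the mixed discriminant is a finite sum of terms
\[
 \by^\alpha\det(Lu_0,\ldots,Lu_{r-1})^2
 =\by^\alpha\det(u_0,\ldots,u_{r-1})^2 .
\]
The vectors $u_k$ are real, so each term has a nonnegative coefficient.
\end{proof}

\subsection{Sufficiency in Theorem~\ref{thm:lifting}}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(iv)}]
Assume (i), and let $\ba$ be a Stieltjes moment sequence. By
Lemma~\ref{lem:moments}, the matrices
\begin{align*}
 \Mat A^{(k)}(s+t)&=[a_{i+j+k}] &&(k\ge0),\\
 \Mat K_\ell^{(k)}(s+t)&=[\kappa_{\ell,i+j+k}] &&(k\ge1)
\end{align*}
are PSD. So is $\Mat\Gamma_\ell$, which is the matrix
$[\kappa_{\ell,i+j}]_{i,j=1}^{r-1}$ bordered by a zero row and a zero column.

The recursion $A_{b+1}=A_b'+K'A_b$ shows that $A_b$ is a finite sum of
products of the series $A^{(k)}$ with $k\ge0$ and $y_\ell K_\ell^{(k)}$ with
$k\ge1$. Also, $st$ divides $\Gamma$. Hence $A_b(s+t)$ and $e^\Gamma$ are
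positive by Lemma~\ref{lem:closure}, and so is their product $Q_b$, for every
$b\ge0$. Lemmas~\ref{lem:factor} and~\ref{lem:reduction} now place every
Hankel minor of order $r$ in $\R_{\ge0}[\by]$. As $r$ was arbitrary, (iv)
holds.
\end{proof}

\subsection{Necessity and completion of the equivalence}

The remaining implications are routine, and we follow
\cite[Section~2.6]{Zhu2026}.

\begin{proof}[End of the proof of Theorem~\ref{thm:lifting}]
The series $A=1$ comes from the unit mass at zero and gives $F_n=M_n$. Thus
(iv)$\Rightarrow$(ii) and (v)$\Rightarrow$(iii).

Under (iv), at any point $\by\in[0,\infty)^m$ the symmetric matrices
$[F_{i+j}]$ and $[F_{i+j+1}]$ have nonnegative principal minors, so they are
PSD. Lemma~\ref{lem:moments} gives (v). The same argument for $M_n$ gives
(ii)$\Rightarrow$(iii).

Finally, let $\boldsymbol e_\ell$ be the $\ell$-th unit vector in $\R^m$. By
\eqref{eq:MF}, we have
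$M_n(\varepsilon\boldsymbol e_\ell)=\varepsilon\kappa_{\ell,n}+O(\varepsilon^2)$
for $n\ge1$. Hence, entry by entry,
\begin{equation}\label{eq:limit}
 [\kappa_{\ell,i+j+b}]_{i,j\ge0}
 =\lim_{\varepsilon\downarrow0}\varepsilon^{-1}
   [M_{i+j+b}(\varepsilon\boldsymbol e_\ell)]_{i,j\ge0}\qquad(b\ge1).
\end{equation}
Under (iii) the matrices on the right are PSD, and so are their limits. The
cases $b=1,2$ and Lemma~\ref{lem:moments} give (i).
\end{proof}

\section{Proof of the Hamburger lifting theorem}\label{sec:hamburger}

Only the case $b=0$ of Lemma~\ref{lem:factor} is needed.

\begin{proof}[Proof of Theorem~\ref{thm:hamburger}]
\emph{Step 1: Sufficiency.}
Assume (i), and let $\ba$ be a Hamburger moment sequence. Then $\Mat A(s+t)$
and all $\Mat\Gamma_\ell$ are PSD, so $Q_0=A(s+t)e^\Gamma$ is positive by
Lemma~\ref{lem:closure}. By \eqref{eq:diagonal} and Lemma~\ref{lem:factor},
\[
 r!\,h_r=\sD(\sH_0,\ldots,\sH_0)\in\R_{\ge0}[\by],
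\]
which is (ii). Moreover, $\sH_0$ is a sum of matrices
$\by^\alpha(Lu)(Lu)^\T$, so it is PSD at each point $\by\in[0,\infty)^m$.
This holds for every $r$ and gives (iii).

\smallskip\noindent
\emph{Step 2: The converse implications.}
Here we follow \cite[Section~3]{Zhu2026}. The choice $A=1$ gives
(iii)$\Rightarrow$(iv). Under (iv), the principal submatrix $[M_{i+j+2}]$ of
$[M_{i+j}]$ is PSD at each nonnegative point, so \eqref{eq:limit} with $b=2$
gives (i).

Now assume (ii), and take $A=e^{\varepsilon t^2/2}$ with $\varepsilon>0$. The
$a_n$ are then Gaussian moments, so $[a_{i+j}]_{i,j=0}^{r-1}$ is positive
definite. For $\by\in[0,\infty)^m$ and every $r$, condition (ii) yields
$h_r(\by)\ge h_r(\boldsymbol0)>0$. By Sylvester's criterion, every leading
block of $[F_{i+j}(\by)]$ is positive definite. As $\varepsilon\downarrow0$ we
have $F_n\to M_n$, and (iv) follows from Lemma~\ref{lem:moments}.

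\smallskip\noindent
\emph{Step 3: First cumulants and the highest degree.}
This step needs no positivity hypothesis. Lemma~\ref{lem:factor} gives
$h_r=\det\Mat Q_0$, and by \eqref{eq:Gamma} no first cumulant occurs in $Q_0$.
The part of $Q_0$ of degree $k$ in $\by$ is $A(s+t)\Gamma^k/k!$. It is
divisible by $(st)^k$, and its coefficient of $(st)^k$ is $a_0v^k/k!$. Thus the
$(i,j)$ entry of $\Mat Q_0$ has degree at most $\min(i,j)$, and the part of
degree $i$ of the $(i,i)$ entry is $i!\,a_0v^i$. For $\sigma\in S_r$ we have
$\sum_i\min(i,\sigma(i))\le d$, with equality only for the identity. Hence
$\deg h_r\le d$, and the part of degree $d$ comes from the diagonal alone.
This proves \eqref{eq:top}.
\end{proof}

\section{Functional digraphs and colored components}\label{sec:digraph}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
Take $K_\ell=-\log(1-q_\ell T)$, so that $M_n=\Psi_n$.
Theorem~\ref{thm:connected} is condition (i) of Theorem~\ref{thm:lifting}, and
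condition (ii) is the assertion. The case $m=1$, $q_1=1$ is
Conjecture~\ref{conj:sokal}.
\end{proof}

We illustrate the argument on a nonprincipal minor evaluated in
\cite[Section~5.1]{Zhu2026}. Take $m=1$, $q_1=1$, $A=1$ and $r=2$. The first
four cumulants are $1,3,17,142$, and
\begin{align*}
 \Mat Q_1&=y\begin{pmatrix}1&3\\3&17\end{pmatrix}
          +y^2\begin{pmatrix}0&0\\0&3\end{pmatrix},\\
 \Mat Q_2&=y\begin{pmatrix}3&17\\17&142\end{pmatrix}
          +y^2\begin{pmatrix}1&6\\6&61\end{pmatrix}
          +y^3\begin{pmatrix}0&0\\0&3\end{pmatrix}.
\end{align*}
All five coefficient matrices are PSD. For $I=(0,1)$ and $J=(1,3)$ we have
$s_Is_J=x_0^2x_1+x_0x_1^2$, and therefore
\[
 \psi_1\psi_4-\psi_2\psi_3=\sD(\sH_1,\sH_2)=\sD(\Mat Q_1,\Mat Q_2)
 =91y^2+51y^3+6y^4.
\]

\section{Final remarks}\label{sec:remarks}

The two proofs are related. The expansion $e^\Gamma=\sum_k\Gamma^k/k!$ is the
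generating-function counterpart of the Fock expansion used in \cite{Zhu2026},
and a matrix of the same form as $L$ appears there in the computation of the
mean of a Vandermonde determinant. The saving comes from working with the
coefficients directly. Differentiating $\Phi$ does the work of the Mecke
formula. Drifts, Gaussian components and infinite jump measures need no
separate treatment, because the cumulants enter only through finite matrices.

Like the original proof, ours requires the cumulants to be real numbers, since
it decomposes real PSD matrices. It therefore keeps structural parameters such
as $q_1,\ldots,q_m$ fixed. The questions about joint coefficientwise
positivity in those parameters, raised in \cite{Sokal} and in the last section
of \cite{Zhu2026}, are not addressed here.

\end{document}
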